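\documentclass[paper=A4,oneside]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Per}{\mathcal{P}}
\newcommand{\Hepp}{\mathcal{H}}
\newcommand{\Der}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\td}{\mathrm{d}}
\newcommand{\uv}{\mathsf{e}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\sgn}{sgn}

\title{The Hepp bound does not determine the $\phi^4$ period}
\author{Claude}
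\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Hepp bound has a symmetry that the Feynman period lacks: it is
invariant under flipping a rotor of order three. This gives two $\phi^4$ graphs
with $18$ loops that have equal Hepp bounds and different periods, which
disproves a conjecture of Panzer. At every sufficiently large loop order, we
construct irreducible $\phi^4$ graphs with equal Hepp bounds whose periods differ
by a factor exponential in the loop number. No faster growth is possible.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a connected graph with $\ell$ loops and $N=2\ell$ edges. We call $G$ a
\emph{$\phi^4$ graph} if all degrees are at most four and every edge set
$\emptyset\neq\gamma\subsetneq G$ has more than twice as many edges as loops.
Its \emph{period} and its \emph{Hepp bound} are the convergent integrals
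\begin{equation}\label{eq:def}
 \Per(G)=\int\frac{\Omega}{\big(\sum_{T}\prod_{e\notin T}x_e\big)^2}
 \qquad\text{and}\qquad
 \Hepp(G)=\int\frac{\Omega}{\big(\max_{T}\prod_{e\notin T}x_e\big)^2}.
\end{equation}
Here $T$ runs over the set $\mathcal{T}_G$ of spanning trees, and $\int\Omega$ is
the projective integral over positive $x_e$, that is,
$\int\td x_1\cdots\td x_{N-1}$ at $x_N=1$. The period contributes to the beta
function of $\phi^4$ theory and is very hard to compute. The Hepp bound is a
rational number, and clearly
\begin{equation}\label{eq:bounds}
 \Hepp(G)/\abs{\mathcal{T}_G}^2\leq\Per(G)\leq\Hepp(G).
\end{equation}

Panzer proved that the Hepp bound respects five identities of the period
\cite[Theorem~1.1]{Panzer}: duality, product, completion and twist \cite{Census},
and the Fourier split \cite{HSSY}. He proposed that, in $\phi^4$ theory, the two
invariants have exactly the same coincidences.

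\begin{conjecture}[{\cite[Conjecture~1.2]{Panzer}}]\label{con:faithful}
For $\phi^4$ graphs $G$ and $G'$, the equalities $\Per(G)=\Per(G')$ and
$\Hepp(G)=\Hepp(G')$ are equivalent.
\end{conjecture}

This agrees with the exact periods of \cite{PanzerSchnetz}, which reach $11$
loops. Up to that order, the Hepp bound also separates the same graphs as the
Martin invariant of the completed graph with doubled edges
\cite[\S7.1]{PanzerYeats}. The conjecture serves as a benchmark in numerical
studies \cite{Balduf} and in the search for further period identities
\cite{FiveTwist,SelfDual}. The closest negative result that we know concerns a
different theory: Borinsky and Schnetz \cite{BorinskySchnetz} found, by explicit
computation, five-loop graphs of six-dimensional $\phi^3$ theory with equal Hepp
bounds and periods $0.473405\ldots$ and $0.473400\ldots$.

In this paper we disprove Conjecture~\ref{con:faithful}, and we determine the
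order of magnitude by which it fails. None of the proofs uses a computer.

\paragraph{A sixth symmetry}
Take graphs $S$ and $T$ with marked vertices $t_0,t_1,t_2$ and $s_0,s_1,s_2$,
respectively, where $S$ is connected. For a permutation $\pi$ of $\{0,1,2\}$, let
$G_\pi$ be the result of identifying each $t_i$ with $s_{\pi(i)}$. We call $S$ a
\emph{rotor} if it has an automorphism that permutes $t_0,t_1,t_2$ cyclically.
Exchanging two of its marked vertices is called a \emph{flip}. Rotors go back to
\cite{BSST}, and Tutte \cite{Tutte} showed that flips preserve the Tutte
polynomial. His observation extends to Derksen's invariant $\Der$ and to the
Hepp bound $\Hepp(G,\vec n)$ with arbitrary indices $n_e$ on the edges. Both are
recalled in Section~\ref{sec:rotors}.

\begin{theorem}\label{thm:sixterm}
For all $S$ and $T$ as above,
\begin{equation}\label{eq:sixterm}
 \sum_{\pi}\sgn(\pi)\,\Hepp(G_\pi,\vec n)=0
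 \qquad\text{and}\qquad
 \sum_{\pi}\sgn(\pi)\,\Der(G_\pi)=0.
\end{equation}
If $S$ is a rotor, then all $G_\pi$ have the same Derksen invariant. If they are
$\phi^4$ graphs, they also have the same Hepp bound.
\end{theorem}

\paragraph{The counterexample}
The main work is to show that a flip can change the period. Let $R$ be the graph
in Figure~\ref{fig:rotor}. It has four \emph{terminals} $t_0,\ldots,t_3$ of degree
two, eight vertices $a_0,a_1,a_2,b_0,b_1,b_2,p,q$ of degree four, and the twenty
edges
\begin{equation}\label{eq:R}
 t_ia_i,\quad t_ib_i,\quad a_ib_{i+1},\quad b_ib_{i+1},\quad a_ip,\quad a_iq
 \quad(i\in\mathbb{Z}/3\mathbb{Z}),\qquad pt_3,\quad qt_3.
\end{equation}
The shift $i\mapsto i+1$ makes $R\setminus t_3$ a rotor. Glue two copies of $R$
along their terminals, either matching equal labels or exchanging $t_0$ with
$t_1$, and delete $t_3$. Call the resulting graphs $G_+$ and $G_-$.

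\begin{figure}
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.6pt},
                    t/.style={circle,draw,fill=white,inner sep=2pt}]
 \foreach \i in {0,1,2}{
  \node[t] (t\i) at ({90+120*\i}:1.4) {};  \node at ({90+120*\i}:1.78) {$t_\i$};
  \node[v] (a\i) at ({130+120*\i}:1.4) {}; \node at ({130+120*\i}:1.78) {$a_\i$};
  \node[v] (b\i) at ({50+120*\i}:1.4) {};  \node at ({50+120*\i}:1.78) {$b_\i$};}
 \draw (t0)--(a0)--(b1)--(t1)--(a1)--(b2)--(t2)--(a2)--(b0)--(t0);
 \draw (b0)--(b1)--(b2)--(b0);
 \node at (2.8,0) {$\cup$};
 \node[v,label=above:$p$] (p) at (5.8,1.2) {};
 \node[v,label=below:$q$] (q) at (5.8,-1.2) {};
 \node[v,label=left:$a_0$] (c0) at (4.3,0) {};
 \node[v,label=left:$a_1$] (c1) at (5.3,0) {};
 \node[v,label=right:$a_2$] (c2) at (6.3,0) {};
 \node[t,label=right:$t_3$] (c3) at (7.3,0) {};
 \foreach \i in {0,1,2,3}{\draw (p)--(c\i)--(q);}
\end{tikzpicture}
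\caption{The graph $R$ is the union of these two graphs along $a_0,a_1,a_2$.}
\label{fig:rotor}
\end{figure}

A $\phi^4$ graph is \emph{irreducible} if its $4$-regular completion has no
$3$-vertex cut, so that the product identity does not apply to it.

\begin{theorem}\label{thm:18}
The graphs $G_+$ and $G_-$ are irreducible $\phi^4$ graphs with $18$ loops, and
\[
 \Der(G_+)=\Der(G_-),\qquad \Hepp(G_+)=\Hepp(G_-),\qquad \Per(G_+)>\Per(G_-).
\]
\end{theorem}

Every valuative matroid invariant is a specialization of $\Der$
\cite{DerksenFink}. So no such invariant determines the period of a $\phi^4$
graph.

\paragraph{Approximate periods}
The Hepp bound predicts known periods to within a few percent
\cite{Panzer,Balduf}. One might therefore hope that the conjecture survives in an
approximate form, say $\ln\Per(G)=g(\ell,\Hepp(G))+o(\ell)$ for some function $g$.
This is false as well.

\begin{theorem}\label{thm:exp}
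There is a constant $c>1$ such that, for every sufficiently large $\ell$, there
are irreducible $\phi^4$ graphs $G$ and $G'$ with $\ell$ loops such that
\[
 \Hepp(G)=\Hepp(G')\qquad\text{and}\qquad \Per(G)\geq c^{\ell}\,\Per(G').
\]
\end{theorem}

Up to the value of $c$ this is best possible, because \eqref{eq:bounds} and
$\abs{\mathcal{T}_{G'}}\leq 4^\ell$ give $\Per(G)\leq16^\ell\,\Per(G')$. We also
show that a single Hepp bound can belong to arbitrarily many different periods
(Corollary~\ref{cor:many}). The other implication in
Conjecture~\ref{con:faithful}, from equal periods to equal Hepp bounds, is not
decided here.

\subsection*{Outline of the paper}
Theorem~\ref{thm:sixterm} is proved in Section~\ref{sec:rotors}. In
Section~\ref{sec:fourpoint} we show that our gluing constructions produce
irreducible $\phi^4$ graphs, and we write their periods as inner products.
The key step is in Section~\ref{sec:chiral}: the Feynman integral of $R$ differs
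from its mirror image. Section~\ref{sec:periods} combines this with positivity to
prove Theorems~\ref{thm:18} and~\ref{thm:exp}.

\section{Rotors}\label{sec:rotors}

Give each edge of a graph $G$ an index $n_e$ and put
$\omega(\gamma)=\sum_{e\in\gamma}n_e-\frac d2\ell(\gamma)$, where $\ell(\gamma)$
is the loop number and $d$ is fixed by $\omega(G)=0$. For a total order $\sigma$
of the $N$ edges, let $\gamma^\sigma_i$ consist of the first $i$ edges. The Hepp
bound with indices is the rational function \cite[\S2.1]{Panzer}
\begin{equation}\label{eq:sectors}
 \Hepp(G,\vec n)=\sum_\sigma
 \frac{1}{\omega(\gamma_1^\sigma)\cdots\omega(\gamma_{N-1}^\sigma)}.
\end{equation}
For a $\phi^4$ graph with all $n_e=1$, every denominator is positive and
\eqref{eq:sectors} equals the integral $\Hepp(G)$. Derksen's invariant $\Der(G)$
\cite{Derksen} is the formal sum, over all $\sigma$, of the sequences of ranks of
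$\gamma_1^\sigma,\ldots,\gamma_N^\sigma$. In both sums, the term of $\sigma$
depends on the graph only through the loop numbers $\ell(\gamma^\sigma_i)$.

\begin{proof}[Proof of Theorem~\ref{thm:sixterm}]
The six graphs $G_\pi$ have the same set of edges. A subset $\gamma$ determines
two partitions $\Pi(\gamma)$ and $\Pi'(\gamma)$ of $\{0,1,2\}$, which record the
marked vertices that are connected in $\gamma\cap S$ and in $\gamma\cap T$.
By Euler's formula, the loop number of $\gamma$ in $G_\pi$ is
\begin{equation}\label{eq:loops}
 \ell(\gamma\cap S)+\ell(\gamma\cap T)+3-\abs{\Pi}-\abs{\Pi'}+\abs{\pi\Pi\vee\Pi'},
\end{equation}
where $\vee$ is the join and $\abs{\cdot}$ counts blocks. Since $S$ is connected,
all $G_\pi$ have the same loop number, and hence the same $d$.

Fix an order $\sigma$. The partitions $\Pi(\gamma^\sigma_i)$ become coarser as $i$
grows, so at most one partition with two blocks occurs among them. Hence some
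transposition $\tau$ fixes all of them. By \eqref{eq:loops}, the order $\sigma$
produces the same loop numbers in $G_\pi$ and in $G_{\pi\tau}$, for every $\pi$.
Its six contributions to each sum in \eqref{eq:sixterm} thus cancel in pairs.

If $S$ is a rotor, then the three graphs $G_\pi$ with even $\pi$ are isomorphic,
and so are the three with odd $\pi$. The last claims follow from
\eqref{eq:sixterm}.
\end{proof}

\section{Four-point graphs}\label{sec:fourpoint}

For a vertex set $X$, let $\partial X$ be the number of edges with exactly one end
in $X$. A $4$-regular graph $\Gamma$ is \emph{primitive} if $\partial X\geq6$
whenever $X$ and its complement both have at least two vertices. We use the
following known facts \cite{Census}, \cite[\S4.3 and \S5.1]{Panzer}: if $\Gamma$
is primitive, then each $\Gamma\setminus v$ is a $\phi^4$ graph with
$\abs{V_\Gamma}-2$ loops, and its period and Hepp bound do not depend on $v$.

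\begin{corollary}\label{cor:flip}
Let a primitive graph $\Gamma$ contain a copy of $R$. Suppose that exchanging the
attachments of $t_0$ and $t_1$ gives a primitive graph $\Gamma'$. Then
$\Hepp(\Gamma\setminus v)=\Hepp(\Gamma'\setminus v')$ for all $v$ and $v'$.
\end{corollary}
\begin{proof}
Choose $v=v'=t_3$ and apply Theorem~\ref{thm:sixterm} with $S=R\setminus t_3$.
\end{proof}

\subsection{Gluing}

\begin{definition}
A \emph{four-point graph} is a simple graph with four pairwise non-adjacent
\emph{terminals} $t_0,\ldots,t_3$ of degree two, whose other (\emph{internal})
vertices have degree four. It is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] Every vertex set $X$ with $\abs X\geq2$ has $\partial X\geq6$ if it
contains no terminal, and $\partial X\geq4$ if it contains one or two terminals.
\item[(A2)] Every non-empty set of internal vertices has at least four neighbours
outside itself.
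\end{enumerate}
\end{definition}

All degrees are even, so $\partial X$ is always even. Admissibility does not
depend on the order of the terminals. Passing to complements, we see from (A1)
that $\partial X\geq2$ for every non-empty $X$ with at most three terminals.

\begin{example}\label{ex:fillers}
Let $Q_2$ have two internal vertices, each adjacent to all four terminals. Let
$Q_3$ consist of a path $v_1v_2v_3$ together with edges from $v_1$ to
$t_0,t_1,t_2$, from $v_2$ to $t_2,t_3$, and from $v_3$ to $t_0,t_1,t_3$.
\end{example}

\begin{lemma}\label{lem:basic}
The graphs $R$, $Q_2$ and $Q_3$ are admissible.
\end{lemma}
\begin{proof}
The internal vertices of $R$ induce a $3$-connected cubic graph $R^\circ$, namely
$K_{3,3}$ with one vertex replaced by the triangle $b_0b_1b_2$. In all three
cases, the graph induced on the internal vertices has degrees at most three and
contains no $K_4$. So $m\geq2$ internal vertices span at most $2m-3$ edges, which
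gives the first part of (A1).

Replace each terminal by an edge between its two neighbours. We obtain a
$4$-regular graph that is $4$-edge-connected: four parallel edges for $Q_2$, a
doubled triangle for $Q_3$, and a supergraph of $R^\circ$ with even cuts for $R$.
So $\partial X\geq4$ if $X$ separates the internal vertices. A set as in the
second part of (A1) that contains all or none of them has $\partial X\geq4$ too,
since it is separated from them by at least two terminals.

In $Q_2$ and $Q_3$, any two internal vertices are together adjacent to all
terminals, which gives (A2). In $R$, each internal vertex is adjacent to exactly
one terminal. So $m\geq1$ internal vertices have at least $\lceil m/2\rceil$
terminal neighbours and at least $\min\{3,8-m\}$ internal ones. The sum is at
least four.
\end{proof}

We write $A\cup B$ for the $4$-regular graph obtained by identifying equally
labelled terminals. The \emph{composition} $A*B$ identifies $t_2,t_3$ of $A$ with
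$t_0,t_1$ of $B$. Its terminals are $t_0,t_1$ of $A$ and $t_2,t_3$ of $B$.

\begin{lemma}\label{lem:glue}
Let $A$ and $B$ be admissible. Then:
\begin{enumerate}
\item $A\cup B$ is primitive and has no $3$-vertex cut.
\item $A*B$ is admissible.
\item Joining a new vertex to the terminals of $A+t_0t_1+t_2t_3$ gives a primitive
graph. In particular, $A+t_0t_1+t_2t_3$ is a $\phi^4$ graph.
\end{enumerate}
\end{lemma}
\begin{proof}
In either gluing, $\partial X=\partial_AX_A+\partial_BX_B$ for the parts $X_A$ and
$X_B$ of $X$ in $A$ and $B$. Suppose that $\abs X\geq2$ and that $X$ contains at
most two glued vertices and no other terminal of $A$ or $B$. Then (A1) implies:
\begin{itemize}
\item[$(\dagger)$] $\partial X\geq6$. If equality holds, then either $X$ consists
of internal vertices of just one of $A$ and $B$, or one of $X_A$ and $X_B$ is a
single glued vertex.
\end{itemize}
One side of every cut of $A\cup B$ contains at most two glued vertices, so
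$A\cup B$ is primitive. This argument used only (A1).

For $A*B$, $(\dagger)$ gives the first part of (A1). Let $X$ contain one or two
terminals of $A*B$. If $X_A$ or $X_B$ is empty, (A1) applies to the other one. If
one of them contains four terminals, then the other contains exactly two and
contributes at least $4$. Otherwise both contribute at least $2$. So $A*B$
satisfies (A1).

Now let $Z$ be a cut of at most three vertices in a simple primitive graph, with
sides $U$ and $U'$. Both sides have at least two vertices, so
$\partial U,\partial U'\geq6$. This forces $\abs Z=3$ and $\partial U=6$. No
$z\in Z$ has three or more edges to $U$, since otherwise
$\partial(U\cup\{z\})\leq4$. So each $z\in Z$ has exactly two edges to $U$. Such a
set $U$ cannot satisfy the hypothesis of $(\dagger)$. Indeed, the first
alternative contradicts (A2). In the second, say $U_A=\{t\}$, a neighbour of $t$
in $A$ lies in $Z$ and has only one edge to $U$.

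In $A\cup B$, one side of any vertex cut contains at most two glued vertices, so
the first claim follows. A set $U$ violating (A2) for $A*B$ would be one side of
such a cut in the primitive graph $(A*B)\cup(A*B)$. This proves the second claim.

For the third claim, let $w$ be the new vertex, and take $X$ with $\abs X\geq2$ and
at most two terminals. If $X$ has two terminals, it cuts at least four edges of
$A$ and two edges at $w$. If it has one, it cuts at least $4+2$ edges when
$w\notin X$, and at least $2+4$ when $w\in X$. If it has none, it cuts at least
$6$ edges when $w\notin X$, and at least $4+4$ otherwise.
\end{proof}

\subsection{Position space}

For a point $z\in\R^4$ we abbreviate $\td z=\td^4z/\pi^2$, and $\uv$ denotes a
unit vector. The period of a $\phi^4$ graph is the integral of
$\prod_{vw\in G}\norm{z_v-z_w}^{-2}$ over the positions of all vertices except
two. These two are arbitrary and are fixed at $0$ and $\uv$ \cite{Census}.

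Let $h\geq0$ be a function of $m$ points that is homogeneous of degree $-4m$. Polar
coordinates show that
\begin{equation}\label{eq:oint}
 \oint h=\frac12\int_{0\leq\ln g\leq1}h\,\td z_1\cdots\td z_m
\end{equation}
is the same for all functions $g$ that are homogeneous of degree one and positive
almost everywhere. If $h$ is invariant under rotations, then the choice
$g=\norm{z_1}$ gives $\oint h=\int h|_{z_1=\uv}\,\td z_2\cdots\td z_m$. Let
$\mathcal V\cong L^2(S^7)$ be the Hilbert space of real functions $f(z_0,z_1)$ that
are homogeneous of degree $-4$ and have $\oint f^2<\infty$, with the inner product
$\langle f,f'\rangle=\oint ff'$.

For a four-point graph $A$, put $t_i$ at $z_i$ and integrate over the internal
vertices:
\[
 F_A(z_0,z_1,z_2,z_3)=\int\prod_{v\text{ internal}}\td z_v
 \prod_{vw\in A}\frac1{\norm{z_v-z_w}^{2}}.
\]
Let $f_A(z_0,z_1)$ be the same integral for $A\setminus t_3$, evaluated at $z_2=0$.
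These positive functions are homogeneous of degrees $-8$ and $-4$. For admissible
$A$ and $B$, we have
\begin{equation}\label{eq:pairing}
 \Per\big((A\cup B)\setminus t_3\big)=\langle f_A,f_B\rangle,
\end{equation}
and the case $A=B$ shows $f_A\in\mathcal V$. Substituting the inversion
$z^*=z/\norm z^2$ at every internal vertex gives the usual conformal covariance
\begin{equation}\label{eq:inversion}
 F_A(z_0,z_1,z_2,0)=
 \frac{f_A(z_0^*-z_2^*,\,z_1^*-z_2^*)}{\norm{z_0}^4\norm{z_1}^4\norm{z_2}^4}.
\end{equation}
In particular, $F_A$ is finite almost everywhere.

\section{Chirality}\label{sec:chiral}

A bar over a function denotes the exchange $z_0\leftrightarrow z_1$. This section
proves:

\begin{proposition}\label{prop:chiral}
The functions $F_R$ and $\bar F_R$ differ on a set of positive measure. Hence, by
\eqref{eq:inversion}, $f_R\neq\bar f_R$ in $\mathcal V$.
\end{proposition}

It is not enough that $R$ has no mirror automorphism, because the twist identity
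equates the integrals of non-isomorphic graphs. We instead construct a family of
integrals that would vanish if $F_R$ were symmetric, and compute its leading pole.

\subsection{Conductances}

Write each propagator as $\norm z^{-2}=\int_0^\infty\exp(-y_e\norm z^2)\,\td y_e$,
and view $R$ as an electrical network with conductances $y_e$. The Gaussian
integrals over the internal vertices give (compare \cite{GPS})
\begin{equation}\label{eq:laplace}
 F_R=\int_{\R_+^{20}}\frac{\td y}{D^2}
 \exp\Big(-\sum_{i<j}c_{ij}\norm{z_i-z_j}^2\Big).
\end{equation}
Here $D=\det\Lambda$ for the Laplace matrix $\Lambda$ restricted to the internal
vertices, and $c_{ij}=c_{ji}$ are the conductances of the equivalent network on
the four terminals. By the matrix-tree theorem \cite{Chaiken}:
\begin{itemize}
\item $D$ is the sum of $\prod_{e\in F}y_e$ over the spanning forests $F$ with four
trees, each containing one terminal.
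\item $Dc_{ij}$ is the same sum over the spanning forests with three trees, one
containing $t_i$ and $t_j$, and the others containing one further terminal each.
\end{itemize}
Set $\kappa_i=\sum_{j\neq i}c_{ij}$. Then $D$ is the spanning tree polynomial of
$R$ with all terminals identified, and $D\kappa_i$ is that of $R$ with the three
terminals other than $t_i$ identified. For $0<\delta\leq1$, we define
\begin{equation}\label{eq:I}
 I(\delta)=\int\frac{\Omega}{D^2}\,\frac{c_{01}c_{23}}{\kappa^6}
 \Big(\frac{\kappa}{\Sigma}\Big)^{\delta}\theta,
 \qquad
 \kappa=\kappa_2+\kappa_3,\quad \Sigma=\sum_{i=0}^3\kappa_i,\quad
 \theta=\frac{c_{02}-c_{12}}{\kappa}.
\end{equation}
This is a projective integral, since there are $20$ edges, $D$ has degree $8$, and
each $c_{ij}$ has degree $1$.

\begin{lemma}\label{lem:vanish}
If $F_R=\bar F_R$ almost everywhere, then $I(\delta)=0$ whenever \eqref{eq:I}
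converges absolutely.
\end{lemma}
\begin{proof}
Let $\mu$ be the image of the measure $\td y/D^2$ under $y\mapsto(c_{ij})\in\R^6$.
By \eqref{eq:laplace}, $F_R$ is the Laplace transform of $\mu$, evaluated at the
six squared distances. For affinely independent points, these distances define a
submersion onto an open subset of $\R^6$. The Laplace transform is finite almost
everywhere on this set. By monotonicity it is finite everywhere on it, and hence
continuous there. A measure is determined by its Laplace transform on such an open
set, so $\mu$ is invariant under exchanging the labels $0$ and $1$. Now
\[
 I(\delta)=\int_{0\leq\ln\kappa\leq1}\frac{c_{01}c_{23}}{\kappa^6}
 \Big(\frac{\kappa}{\Sigma}\Big)^{\delta}\theta\,\td\mu,
\]
and the exchange fixes $c_{01}$, $c_{23}$, $\kappa$ and $\Sigma$ but changes the
sign of $\theta$.
\end{proof}

\subsection{Power counting}

Regard an edge set $\gamma\subseteq R$ as a graph on all twelve vertices. Let
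$\deg_\gamma$ denote the degree in the variables $y_e$ with $e\in\gamma$, extended
to quotients of polynomials. If $\gamma$ has $\beta$ components without a
terminal, then $\deg_\gamma D=8-\beta$. Similarly, $\deg_\gamma\kappa_i$ is $1$ if
$\gamma$ connects $t_i$ to another terminal, and $0$ otherwise. Thus
$k(\gamma)=\deg_\gamma\kappa$ and $s(\gamma)=\deg_\gamma\Sigma$ satisfy
$0\leq k\leq s\leq1$.

Define $\epsilon_{ij}(\gamma)=1$ if $\gamma$ connects $t_i$ and $t_j$. Otherwise,
set $\epsilon_{ij}(\gamma)=-1$ if every path in $R$ from $t_i$ to $t_j$ meets a
component of $\gamma$ that contains a terminal, but neither $t_i$ nor $t_j$. In
the remaining case set $\epsilon_{ij}(\gamma)=0$. Then
\begin{equation}\label{eq:degc}
 \deg_\gamma c_{ij}\leq\epsilon_{ij}(\gamma).
\end{equation}
Indeed, for a forest $F$ that contributes to $Dc_{ij}$, the number
$\abs{F\cap\gamma}$ is $12$ minus the number of components of $F\cap\gamma$. There
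are at least $\beta+3$ components, and at least $\beta+4$ if $\gamma$ does not
connect $t_i$ and $t_j$. If $\epsilon_{ij}=-1$, then the path from $t_i$ to $t_j$
in $F$ provides one more: it contains no terminal, but lies inside a component of
$\gamma$ that does.

A component $C$ of $\gamma$ with $m$ internal vertices and $j(C)$ terminals spans
$2m+j(C)-\frac12\partial C$ edges of $R$. Therefore
\begin{equation}\label{eq:M}
 M(\gamma):=2\deg_\gamma D-\abs\gamma
 =r(\gamma)+\sum_C\Big(\tfrac12\partial C-j(C)-2\cdot[\,j(C)=0\,]\Big),
\end{equation}
where $r(\gamma)$ counts the edges outside $\gamma$ with both ends in the same
component. By (A1), a summand with $j(C)\leq2$ is non-negative. If $j(C)\leq1$, it
vanishes only when $C$ is a single vertex. At most one component has $j(C)\geq3$.
Its summand is at least $-4$, with equality only if $C$ contains all vertices.
Define the integer
\[
 \alpha(\gamma)=M(\gamma)-\epsilon_{01}(\gamma)-\epsilon_{23}(\gamma)+6k(\gamma).
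\]

\begin{lemma}\label{lem:marginal}
We have $\alpha(\gamma)\geq0$ for all $\emptyset\neq\gamma\subsetneq R$. Equality
holds if and only if $\gamma$ is the set of all edges spanned by
$C=X\cup\{t_0,t_1\}$, where $X$ is a set of internal vertices such that either
\begin{enumerate}
\item[(a)] $X$ contains all eight internal vertices, or
\item[(b)] $C$ induces a connected graph, $\partial C=6$, and some path from $t_2$
to $t_3$ avoids $C$.
\end{enumerate}
We call such $\gamma$ \emph{marginal}. They have $k(\gamma)=0$ and $s(\gamma)=1$.
\end{lemma}
\begin{proof}
If $k=1$, then $\alpha\geq M+4$, and $M>-4$ because $\gamma\neq R$. If $s=0$, then
$M\geq1$ because $\gamma\neq\emptyset$, and both $\epsilon$'s are at most $0$. So
$\alpha\geq1$ in these cases.

In the remaining case, $t_0$ and $t_1$ lie in a component $C=X\cup\{t_0,t_1\}$, and
$t_2$ and $t_3$ lie in two other components. Then $\alpha=M-1-\epsilon_{23}$.
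Moreover $M\geq\frac12\partial C-2$, with equality precisely when $\gamma$ is the
set of edges spanned by $C$. If $X$ contains all internal vertices, then
$\partial C=4$ and $\epsilon_{23}=-1$, which gives (a).

Otherwise $X$ is a non-empty proper subset of $R^\circ$, and it suffices to show
$\partial C\geq6$. Let $X_0=\{a_0,b_0,a_1,b_1\}$ be the set of neighbours of $t_0$
and $t_1$, and write $\partial^\circ$ for cuts in $R^\circ$. Then
\[
 \partial C=\partial^\circ X+\abs{X\mathbin{\triangle}X_0}.
\]
We always have $\partial^\circ X\geq3$. Since $\partial^\circ X_0=8$ and $R^\circ$
is cubic, we even have $\partial^\circ X\geq5$ when
$\abs{X\mathbin{\triangle}X_0}\leq1$. Hence the even number $\partial C$ is at
least $5$.
\end{proof}

\begin{lemma}\label{lem:chains}
A chain of marginal sets has at most six members, and chains with six members
exist. Up to exchanging $p$ and $q$, the sets $X$ in such a chain are built as
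follows:
\begin{itemize}
\item Start with $X=\{x,b_1\}$, where $\{x,x'\}=\{a_0,b_0\}$.
\item Add $x'$, $b_2$, $a_1$ and $p$ one at a time, in some order. When it is added,
each has exactly two neighbours in $X\cup\{t_0,t_1\}$, namely
\[
 x'\colon\ t_0,b_1;\qquad b_2\colon\ b_0,b_1;\qquad
 a_1\colon\ t_1,b_2;\qquad p\colon\ a_0,a_1.
\]
\item Finally, add $a_2$ and $q$ together.
\end{itemize}
\end{lemma}
\begin{proof}
No two terminals have a common neighbour, so $2\leq\abs X\leq6$ in case (b). Hence
a chain has at most six members, and if it has six, then
$\abs X=2,3,4,5,6,8$. The smallest $X$ is the interior of a path of length three
from $t_0$ to $t_1$, so it is $\{a_0,b_1\}$ or $\{b_0,b_1\}$. The complement of
the set of size six is the interior of such a path from $t_2$ to $t_3$. By symmetry
we may assume that it is $\{a_2,q\}$.

As $\partial C=6$ stays constant, each of the four vertices in between has exactly
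two earlier neighbours. Disregard $a_2,q,t_2,t_3$. The only neighbours of $p$ are
then $a_0$ and $a_1$, so both precede $p$. This leaves $t_1,b_2$ for $a_1$, then
$b_0,b_1$ for $b_2$, and then $t_0,b_1$ for $x'$. Conversely, the order
$x',b_2,a_1,p$ gives a chain with six members.
\end{proof}

\subsection{The leading pole}

\begin{lemma}\label{lem:pole}
The integral $I(\delta)$ converges absolutely for $0<\delta\leq1$, and
$\delta^6I(\delta)$ has a positive limit as $\delta\to0$.
\end{lemma}
\begin{proof}
\emph{Sectors.} Following Hepp \cite{Hepp}, we split the domain according to the
order of the $y_e$. In one sector, let $\gamma_i$ consist of the $i$ edges with the
largest conductances. Use the coordinates $\rho_1,\ldots,\rho_{19}\in(0,1)$, where
$\rho_i$ is the ratio of the $(i+1)$-th largest conductance to the $i$-th, and set
the smallest conductance to $1$. A monomial in $y$ then equals
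$\prod_i\rho_i^{-\deg_{\gamma_i}}$.

By the greedy algorithm, a spanning tree polynomial has a monomial that maximizes
all $\deg_{\gamma_i}$ at once. So $D$ and each $D\kappa_j$ equal
$\prod_i\rho_i^{-\deg_{\gamma_i}}$ times a polynomial in $\rho$ that is positive
on $[0,1]^{19}$. The same holds for $D\kappa$ and $D\Sigma$: the sequences
$i\mapsto\deg_{\gamma_i}\kappa_j$ are non-decreasing with values $0$ and $1$, so
in any collection of them one dominates the others. Every monomial of $Dc_{02}$
and $Dc_{12}$ occurs in $D\kappa$, so $\theta$ extends continuously to
$[0,1]^{19}$. Together with \eqref{eq:degc}, this shows that the integrand of
\eqref{eq:I} has the form
\[
 h(\rho,\delta)\prod_{i=1}^{19}
 \rho_i^{\alpha(\gamma_i)+\delta\,(s(\gamma_i)-k(\gamma_i))}\,\frac{\td\rho_i}{\rho_i}
\]
with $h$ continuous on $[0,1]^{19}\times[0,1]$. By Lemma~\ref{lem:marginal}, the
exponent is $\delta$ if $\gamma_i$ is marginal, and at least $1$ otherwise. This
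proves absolute convergence.

As $\delta\to0$, the measure $\delta\rho^{\delta-1}\td\rho$ on $[0,1]$ tends to the
point mass at $0$. So only the sectors that contain six marginal sets contribute to
$\lim\delta^6I(\delta)$, and in these the six corresponding $\rho_i$ are set to
zero. It suffices to show that each chain in Lemma~\ref{lem:chains} makes a
positive contribution.

\emph{Layers.} Fix such a chain. It divides the edges into seven layers:
\begin{itemize}
\item the path $t_0\,x\,b_1\,t_1$, with conductances $y_1,y_2,y_3$;
\item four layers of two edges, with conductances $y,y'$, which attach
$x',b_2,a_1,p$;
\item the five edges $a_2b_0,\ a_2p,\ qa_0,\ qa_1,\ a_2q$;
\item the four edges at $t_2$ and $t_3$.
\end{itemize}
The sectors that contain the chain arise by ordering each layer arbitrarily.
Together they give an integral over the product of the seven projective spaces of
the layers. Its integrand is the leading term of \eqref{eq:I} at $\delta=0$, in the
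limit where each layer conducts infinitely better than the next.

Put $u=y_{a_2b_0}+y_{a_2p}$, $u'=y_{qa_0}+y_{qa_1}$ and $w=y_{a_2q}$, and define
\[
 D_1=y_1y_2+y_1y_3+y_2y_3,\qquad D_6=uu'+uw+u'w.
\]
In the limit, $D\sim D_1D_6\prod(y+y')$ and $c_{01}\sim y_1y_2y_3/D_1$, and $\kappa$
becomes the sum of the four conductances in the last layer. We also have
\[
 c_{23}=\sum_{v\sim t_2}\sum_{v'\sim t_3}y_{t_2v}\,y_{t_3v'}\,(\Lambda^{-1})_{vv'}
 \sim y_{t_2a_2}\,y_{t_3q}\,\frac{w}{D_6}.
\]
Indeed, the entries of $\Lambda^{-1}$ in the rows of $b_2$ and $p$ are bounded by a
sum of resistances from the first five layers, and so they are negligible. The
block of $a_2$ and $q$ is asymptotic to the inverse of
$\left(\begin{smallmatrix}u+w&-w\\-w&u'+w\end{smallmatrix}\right)$.

The contribution of the chain is therefore the integral of the limit of $\theta$
against the product measure
\begin{equation}\label{eq:product}
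 \frac{y_1y_2y_3\,\Omega}{D_1^3}\times\prod_{\text{four layers}}\frac{\Omega}{(y+y')^2}
 \times\frac{w\,\Omega}{D_6^3}\times\frac{y_{t_2a_2}\,y_{t_3q}\,\Omega}{\kappa^6}.
\end{equation}
All factors are finite and positive, with the following distributions:
\begin{itemize}
\item In the first layer, the three resistances $1/y_i$, normalized to sum to one,
are uniformly distributed on the simplex.
\item In each of the next four layers, $y/(y+y')$ is uniform in $[0,1]$.
\item In the sixth layer, $y_{a_2b_0}/u$ and $y_{qa_0}/u'$ are uniform in $[0,1]$.
They are independent of each other and of $(u:w:u')$. Because of the Jacobian
$uu'$, this triple has the same distribution as $(y_1:y_2:y_3)$.
\item The last layer has a Dirichlet distribution with parameters $(2,1,2,1)$, in
which $y_{t_2a_2}/\kappa$ has mean $\frac13$.
\end{itemize}
We write $\E$ for the expectation with respect to \eqref{eq:product}, normalized to
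total mass one.

\emph{Potentials.} Hold $t_0$ at potential $1$ and the other terminals at $0$, and
let $\xi_v$ be the limit of the potential at $v$. With $t_1$ in place of $t_0$ the
limit is $1-\xi_v$. Since $c_{02}$ and $c_{12}$ are the resulting currents into
$t_2$,
\begin{equation}\label{eq:theta}
 \theta\longrightarrow\frac{y_{t_2a_2}}{\kappa}(2\xi_{a_2}-1)
 +\frac{y_{t_2b_2}}{\kappa}(2\xi_{b_2}-1).
\end{equation}
In the limit, a layer does not affect the potentials at earlier vertices. So the
potential at a new vertex is a convex combination of earlier ones, with
coefficients that depend only on its own layer. By independence, we may take
expectations layer by layer.

The first layer gives $\E\xi_x=\frac23$ and $\E\xi_{b_1}=\frac13$. Each of the next
four vertices gets the average of its two earlier neighbours in
Lemma~\ref{lem:chains}. So, for every chain,
\[
 \E\xi_{a_0}=\E\xi_{b_0}=\tfrac23,\qquad \E\xi_{b_2}=\tfrac12,\qquad
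 \E\xi_{a_1}=\tfrac14,\qquad \E\xi_p=\tfrac{11}{24}.
\]
In the sixth layer, $a_2$ and $q$ are the inner vertices of a path with
conductances $u,w,u'$. The ends of this path have the expected potentials
$\frac12(\frac23+\frac{11}{24})=\frac9{16}$ and
$\frac12(\frac23+\frac14)=\frac{11}{24}$. Hence
\[
 \E\xi_{a_2}=\frac23\cdot\frac9{16}+\frac13\cdot\frac{11}{24}=\frac{19}{36}.
\]
The potentials do not depend on the last layer, so \eqref{eq:theta} has the
expectation $\frac13\big(\frac{19}{18}-1\big)=\frac1{54}>0$.
\end{proof}

Lemmas~\ref{lem:vanish} and~\ref{lem:pole} together prove
Proposition~\ref{prop:chiral}.

\begin{remark}
The same calculation gives $\E\xi_q=\frac{71}{144}$. So $(c_{13}-c_{03})/\kappa$
has the expectation $\frac13\cdot\frac1{72}+\frac16\cdot\frac1{12}=\frac1{54}$. This
is a useful check, because the twist identity says that $F_R$ is invariant under
the double transposition $(01)(23)$, which is not induced by an automorphism
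of~$R$.
\end{remark}

\section{Periods}\label{sec:periods}

\subsection{Eighteen loops}

\begin{proof}[Proof of Theorem~\ref{thm:18}]
Let $\bar R$ denote $R$ with the labels $t_0$ and $t_1$ exchanged. By
Lemmas~\ref{lem:basic} and~\ref{lem:glue}, the graphs $R\cup R$ and $R\cup\bar R$
are primitive and have no $3$-vertex cut. They have $20$ vertices, so $G_+$ and
$G_-$ are irreducible $\phi^4$ graphs with $18$ loops. They differ by a flip of the
rotor $R\setminus t_3$, so their Derksen invariants and Hepp bounds agree by
Theorem~\ref{thm:sixterm}. Since $\norm{\bar f_R}=\norm{f_R}$, formula
\eqref{eq:pairing} and Proposition~\ref{prop:chiral} give
\[
 \Per(G_+)-\Per(G_-)=\langle f_R,f_R\rangle-\langle f_R,\bar f_R\rangle
 =\tfrac12\norm{f_R-\bar f_R}^2>0.\qedhere
\]
\end{proof}

\subsection{Transfer operators}

An admissible graph $K$ acts on functions of a pair of points $z=(z_0,z_1)$ by
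\[
 (Kf)(z)=\int F_K(z,z')f(z')\,\td z_0'\,\td z_1',
 \qquad\text{so that}\qquad f_{K*B}=Kf_B.
\]
Exchanging the two pairs of terminals gives a graph $K^{\intercal}$. Put
\[
 \lambda(K)=\Per(K+t_0t_1+t_2t_3),
\]
which is finite by Lemma~\ref{lem:glue}. The function
$\varphi(z)=\norm{z_0-z_1}^{-2}$ satisfies
\begin{equation}\label{eq:eigen}
 K\varphi=K^{\intercal}\varphi=\lambda(K)\,\varphi.
\end{equation}
Indeed, $K\varphi$ and $K^{\intercal}\varphi$ are Euclidean invariant and
homogeneous of degree $-2$. At $z=(0,\uv)$, both are position space integrals for
$\lambda(K)$.

\begin{lemma}\label{lem:norm}
The operator $K$ is bounded on $\mathcal V$, with norm $\lambda(K)$ and adjoint
$K^{\intercal}$.
\end{lemma}
\begin{proof}
Write $\lambda=\lambda(K)$. The upper bound is Schur's test. By \eqref{eq:eigen} and
the Cauchy--Schwarz inequality,
\[
 (Kf)(z)^2\leq\lambda\,\varphi(z)\int F_K(z,z')\frac{f(z')^2}{\varphi(z')}\,\td z_0'\,\td z_1'.
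\]
Apply $\oint$, and view the right-hand side as an integral \eqref{eq:oint} over all
four points. We may replace $g=\norm z$ by $g=\norm{z'}$ and integrate over $z$
first. By \eqref{eq:eigen}, this gives $\norm{Kf}^2\leq\lambda^2\norm f^2$. The same
change of $g$ identifies the adjoint.

For the lower bound we cut off the eigenfunction. Given $\eta>0$, let
$f_\eta(z)=\norm{z_0-z_1}^{\eta-2}\norm{z_0}^{-2-\eta}$ if
$\norm{z_0-z_1}\leq\norm{z_0}$, and $f_\eta(z)=0$ otherwise. We evaluate $\oint$ with
$g=\norm{z_0-z_1}$, so that $z=(v,v+\uv)$ with $v\in\R^4$. Then
$\norm{f_\eta}^2=\int_{\norm v\geq1}\norm v^{-4-2\eta}\,\td v=1/\eta$. Translating
$z'$ by $v$, we also find
\[
 \langle f_\eta,Kf_\eta\rangle
 =\int\frac{F_K(0,\uv,z_0',z_1')}{\norm{z_0'-z_1'}^{2-\eta}}
 \bigg(\int\frac{\td v}{\norm v^{2+\eta}\norm{v+z_0'}^{2+\eta}}\bigg)\td z_0'\,\td z_1',
\]
where the inner integral runs over $\norm v\geq1$ and
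$\norm{v+z_0'}\geq\norm{z_0'-z_1'}$. For fixed $z_0'\neq z_1'$, it is asymptotic to
$1/\eta$ as $\eta\to0$. Fatou's lemma gives
$\liminf\langle f_\eta,Kf_\eta\rangle/\norm{f_\eta}^2\geq\lambda$.
\end{proof}

Now glue two copies of $R$ along $t_2$ and $t_3$ only. Denote the free terminals of
the second copy by $t_0'$ and $t_1'$. We define two four-point graphs by ordering
the four free terminals:
\[
 K_+\colon\ (t_0,t_0',t_1,t_1'),\qquad\qquad K_-\colon\ (t_0,t_1',t_1,t_0').
\]
Both are admissible by Lemma~\ref{lem:glue}, and they differ by a flip of the second
rotor. Write $\lambda_\pm=\lambda(K_\pm)$.

\begin{lemma}\label{lem:gap}
We have $\lambda_+>\lambda_-$.
\end{lemma}
\begin{proof}
Fix the two glued vertices at $0$ and $\uv$, and let
$F(z_0,z_1)=F_R(z_0,z_1,0,\uv)$. Then $\lambda_+=Q(F,F)=Q(\bar F,\bar F)$ and
$\lambda_-=Q(F,\bar F)$ for the symmetric form
\[
 Q(F,F')=\int\frac{F(z_0,z_1)\,F'(z_0',z_1')}{\norm{z_0-z_0'}^2\norm{z_1-z_1'}^2}
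 \,\td z_0\,\td z_1\,\td z_0'\,\td z_1'.
\]
Hence $\lambda_+-\lambda_-=\frac12Q(H,H)$ for $H=F-\bar F$, and all integrals converge
absolutely. Since $F_R$ is covariant under similarities,
Proposition~\ref{prop:chiral} shows $H\neq0$.

The kernel of $Q$ is a positive superposition of Gaussians in $z-z'\in\R^8$. Each of
these is the convolution square of another Gaussian $\psi$. So $Q(H,H)$ is a positive
superposition of the integrals $\int(H*\psi)^2$. Up to a positive factor and a linear
change of variables, $H*\psi$ is the Laplace transform of $H\psi$, so it does not
vanish almost everywhere. Thus $Q(H,H)>0$.
\end{proof}

\begin{corollary}\label{cor:many}
For every $k\geq1$, there are $k+1$ $\phi^4$ graphs with $20k+1$ loops that have the
same Hepp bound and pairwise different periods.
\end{corollary}
\begin{proof}
For $0\leq j\leq k$, compose $j$ copies of $K_+$ with $k-j$ copies of $K_-$, and add
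the edges $t_0t_1$ and $t_2t_3$. By Lemma~\ref{lem:glue} this is a $\phi^4$ graph, and
it has $20k+2$ vertices. Its Hepp bound is independent of $j$ by
Corollary~\ref{cor:flip}. By \eqref{eq:eigen}, its period is
$\lambda_+^j\lambda_-^{k-j}$.
\end{proof}

\subsection{Rings}

The graphs in Corollary~\ref{cor:many} are products. To obtain irreducible graphs, we
close the chain into a ring, which does not change the exponential growth rate of the
period.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Let $L_\pm=K_\pm^{\intercal}*K_\pm$. By Lemma~\ref{lem:norm}, it acts on $\mathcal V$
as a positive semi-definite operator of norm $\lambda_\pm^2$, and its kernel is
non-negative. For admissible $A$ and $B$ and $k\geq1$, consider
\[
 \Gamma_\pm=A\cup(\underbrace{L_\pm*\cdots*L_\pm}_{k}*B)
 \qquad\text{and}\qquad
 P_\pm(k)=\Per(\Gamma_\pm\setminus t_3)=\langle f_A,L_\pm^kf_B\rangle.
\]
By Lemma~\ref{lem:glue}, the $\phi^4$ graphs $\Gamma_\pm\setminus t_3$ are
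irreducible. We pass from $\Gamma_+$ to $\Gamma_-$ by $2k$ flips, and all intermediate
graphs are primitive by the same lemma. So the two Hepp bounds agree by
Corollary~\ref{cor:flip}.

On the one hand, $P_-(k)\leq\lambda_-^{2k}\norm{f_A}\norm{f_B}$. On the other hand,
$P_+(k)\geq\langle h,L_+^kh\rangle$ for the positive function
$h=\min\{f_A,f_B\}\in\mathcal V$. By the spectral theorem,
$\langle h,L_+^kh\rangle^{1/k}$ converges to the maximum $\chi$ of the support of the
spectral measure of $h$. If $\abs f\leq Ch$ for a constant $C$, then
$\langle f,L_+^kf\rangle\leq C^2\langle h,L_+^kh\rangle$ for all $k$. So the spectral
measure of $f$ is also supported in $[0,\chi]$. Such $f$ are dense in $\mathcal V$, and
therefore $\chi=\norm{L_+}=\lambda_+^2$. We conclude that
\begin{equation}\label{eq:rate}
 \liminf_{k\to\infty}\big(P_+(k)/P_-(k)\big)^{1/k}\geq(\lambda_+/\lambda_-)^2.
\end{equation}

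It remains to reach every large loop order. Let $m(A)$ be the number of internal
vertices of $A$, plus two. This is additive under composition, and $A\cup B$ has
$m(A)+m(B)$ vertices. We have $m(Q_2)=4$, $m(Q_3)=5$ and $m(L_\pm)=40$. Every integer
$n$ with $12\leq n\leq51$ is a sum of fours and fives, so it equals $m(B_n)$ for some
composition $B_n$ of copies of $Q_2$ and $Q_3$. With $A=Q_2$ and $B=B_n$, the loop
number is $\ell=40k+n+2$, and this takes every sufficiently large value. Only finitely
many $B_n$ are involved. So \eqref{eq:rate} and Lemma~\ref{lem:gap} prove the theorem
for any constant $1<c<(\lambda_+/\lambda_-)^{1/20}$.
\end{proof}

\section{Outlook}

The Hepp bound sees a $3$-separation only through chains of partitions of three
vertices, and every such chain has a mirror symmetry. The period retains enough
information to tell a rotor from its mirror image. We leave the following questions
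open.
\begin{enumerate}
\item Do equal $\phi^4$ periods always have equal Hepp bounds? Our method only
produces inequalities between periods, so it does not address this half of
Conjecture~\ref{con:faithful}.
\item What is the smallest loop order of a counterexample? We use two copies of $R$
only to fix the sign of the difference. Theorem~\ref{thm:sixterm} applies equally when
one copy is replaced by a smaller graph, and we do not claim that $18$ is minimal.
\item What is the best constant in Theorem~\ref{thm:exp}? We have not evaluated
$\lambda_+/\lambda_-$. It may be very close to $1$, so our results do not call the
practical use of the Hepp bound at low loop orders into question.
\item Panzer and Yeats conjecture that two periods agree precisely when the Martin
sequences do. They announce a proof, joint work of Brown and Panzer, that this
sequence determines the period \cite{PanzerYeats}. Granting this, the Martin sequences
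of $G_+$ and $G_-$ differ. At which term does this first happen?
\item Are the conjectured eight-loop identities $P_{8,30}=P_{8,36}$ and
$P_{8,31}=P_{8,35}$ from \cite{Panzer} true? Equal Hepp bounds alone can no longer
establish them, but they are also supported by the first eight terms of the Martin
sequences \cite{PanzerYeats}.
\end{enumerate}

\end{document}
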